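# On the singular locus of the Gorenstein locus of $\mathcal Hilb_d(\mathbb P^N_k)$ for $d\le 13$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $0$. The Gorenstein locus of $\mathcal Hilb_d(\mathbb P^N_k)$ is irreducible for every $N$ exactly when $d\le13$. We determine its singular locus in the whole of this range. For $d\le12$ it consists of the limits of a $G$-fat point of degree $6$ together with $d-6$ simple points. For $d=13$ and $N\ge 6$ there is exactly one further component. The generic transversal singularities are the cones over the spinor tenfold and over the Cayley plane. This answers a question of Casnati and Notari for every $d$.

## 1. Introduction and notation

Denote by $\mathcal Hilb^G_d(\mathbb P^N_k)\subseteq\mathcal Hilb_d(\mathbb P^N_k)$ the open locus of Gorenstein schemes, and let $A_{h,h+2}$ be the local Gorenstein algebra with Hilbert function $(1,h,1)$. In [C–N1], G. Casnati and R. Notari proved that the arithmetically Gorenstein locus $\mathcal Hilb^{aG}_6(\mathbb P^4_k)$ is irreducible, and that its obstructed points are the $G$-fat points $\operatorname{spec}(A_{4,6})$. For $d\ge6$ and $N\ge4$, let $O_{4,d}\subseteq\mathcal Hilb^G_d(\mathbb P^N_k)$ be the closure of the locus of schemes isomorphic to $\operatorname{spec}(A_{4,6}\oplus k^{\oplus d-6})$. They showed that its points in $\mathcal Hilb^{aG}_d(\mathbb P^{d-2}_k)$ are obstructed, and asked whether there are any others ([C–N1], Question 7.6.1).

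The irreducibility statement has since reached its natural limit. The Gorenstein locus is irreducible for $d\le13$ (see [C–J–N]) and reducible for $d\ge14$, $N\ge6$ (see [I–K]). Less is known about the singular locus. It was described for $d\le10$ in [C–N2] and [C–N3], and there are partial results for $d=11$ in [C–N4] and [C–N5]. For $d=26$, $N=12$ the Gorenstein locus is non-reduced (see [Os]).

We describe the singular locus for all $d\le 13$. Let $\mathcal C\subseteq\mathcal Hilb^G_{13}(\mathbb P^N_k)$ be the closure of the locus of irreducible schemes with local Hilbert function $(1,6,5,1)$. It is empty if $N\le5$.

**Theorem A.** *Assume $\operatorname{char}(k)=0$ and $N\ge4$.*

*i) If $6\le d\le12$, then $\operatorname{Sing}(\mathcal Hilb^G_d(\mathbb P^N_k))=O_{4,d}$. This locus is irreducible of codimension $11$.*

*ii) $\operatorname{Sing}(\mathcal Hilb^G_{13}(\mathbb P^N_k))=O_{4,13}\cup\mathcal C$. If $N\ge6$ these are two distinct irreducible components, of codimensions $11$ and $17$.*

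*iii) Up to a smooth factor, the formal neighbourhood of a general point of $O_{4,d}$ is the cone over the spinor tenfold in $\mathbb P^{15}_k$. That of a general point of $\mathcal C$ is the cone over the Cayley plane in $\mathbb P^{26}_k$.*

*iv) For $d\ge6$, the obstructed points of $\mathcal Hilb^{aG}_d(\mathbb P^{d-2}_k)$ all lie in $O_{4,d}$ if and only if $d\le12$.*

The hardest case is that of cubics in five variables. Let $\sigma_r$ be the closure of the set of sums of $r$ cubes.

**Theorem B.** *Assume $\operatorname{char}(k)=0$. Let $F$ be a cubic form in five variables whose apolar algebra $A$ has Hilbert function $(1,5,5,1)$.*

*i) $A$ is obstructed if and only if $F\in\sigma_6$.*

*ii) $A$ is a linear section of the cone over the spinor tenfold if and only if it has the same graded Betti numbers as that cone, if and only if $F\notin\sigma_7$.*

The first equivalence in ii) was conjectured by K. Ranestad and F.-O. Schreyer, who treated the general cubic ([R–S], Conjecture 7.2 in the arXiv version).

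In Section 2 we give a criterion for lowering the degree of an algebra by linkage. General links go back to [H–U], and linkage is used to study smooth points of punctual Hilbert schemes in [J–R–S]. Section 3 constructs limits of $G$-fat points. Sections 4 and 5 deal with embedding dimensions $4$ and $5$. In Section 6 we identify the two cones, and in Section 7 we prove Theorem A. No computer calculation is used.

### Notation

From now on $k$ is algebraically closed of characteristic $0$. The ring $S=k[[X_1,\dots,X_n]]$, with maximal ideal $\mathfrak M$, acts by differentiation on $P=k[x_1,\dots,x_n]$. We denote the action by $\circ$. A capital variable is the derivative with respect to the corresponding small one, and $x^{[j]}:=x^j/j!$.

Each local Artinian Gorenstein algebra is $A=\operatorname{Ap}(F):=S/I$, where $I=\operatorname{Ann}(F)$ and $F\in P$. Its degree is $\dim_kA$ and its Hilbert function is $H(A)$. A form is *concise* if no non-zero linear operator annihilates it.

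The *excess* of an Artinian algebra $A=S/I$ is
$$\operatorname{ex}(A):=\dim_k\operatorname{Hom}_S(I,A)-n\deg(A).$$
It does not depend on the presentation. Extended additively to direct sums, it is upper semicontinuous. If $A$ is Gorenstein, $\operatorname{Hom}_S(I,A)$ is dual to $I/I^2$. We use the following known facts.

**(1.1)** For $d\le13$, $\mathcal Hilb^G_d(\mathbb P^N_k)$ is irreducible of dimension $dN$ ([C–J–N], Theorem A). Hence one of its points is singular, i.e. obstructed, if and only if one of its local rings has positive excess.

**(1.2)** Gorenstein algebras of embedding dimension at most $3$ have excess $0$ ([C–N2], Section 2), while $\operatorname{ex}(A_{4,6})=5$ ([C–N1], Theorem 3.5).

**(1.3)** Up to a smooth factor, the formal neighbourhood of a point of a punctual Hilbert scheme is the product of the versal deformation spaces of its local rings.

We refer to [H–S] for reductions and multiplicities, and to [B–H] for the theorems of Macaulay and Gotzmann.

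## 2. Linkage and the Jacobian condition

**Definition 2.1.** We write $A\in\mathcal O_h$ if $A$ is a flat limit of algebras having $A_{h,h+2}$ as a direct summand.

This is a closed condition, and it can be tested with families over $k[[t]]$.

Two $\mathfrak M$-primary ideals $I,J$ are *linked* by a complete intersection $\mathfrak c\subseteq I$ if $J=\mathfrak c:I$. Then $I=\mathfrak c:J$, the colengths of $I$ and $J$ add up to that of $\mathfrak c$, and $S/I$ is Gorenstein if and only if $J/\mathfrak c$ is cyclic. Since $J/\mathfrak c$ is dual to $S/I$, flat deformations of the pair $\mathfrak c\subseteq I$ correspond bijectively to those of $\mathfrak c\subseteq J$. Two algebras are *doubly linked* if their ideals are linked to a common ideal.

The first statement below is known (see [J–R–S], Theorem 5.4).

**Lemma 2.2.** *Linked algebras have the same excess. If $A,A'$ are doubly linked Gorenstein algebras and $A'\in\mathcal O_4$, then $A\in\mathcal O_4$.*

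*Proof.* The space of first order deformations of $\mathfrak c\subseteq I$ is
$$\operatorname{Hom}(\mathfrak c,S/\mathfrak c)\times_{\operatorname{Hom}(\mathfrak c,S/I)}\operatorname{Hom}(I,S/I).$$
It has dimension $n\deg(S/\mathfrak c)+\operatorname{ex}(S/I)$, which proves the first statement.

Let the ideals of $A,A'$ be linked to $J$ by $\mathfrak c,\mathfrak c'$. Deform $A'$ over $k[[t]]$ so that the geometric generic fibre is $A_{4,6}$ at some point $p$. Lifting $\mathfrak c'$ into the deformed ideal and linking gives a deformation $\mathcal J$ of $J$.

Now lift the generators of $\mathfrak c$ to $\mathcal J$. By adding $t$ times general elements of $\mathcal J$, we can make them generate a reduction of $\mathcal J$ at $p$. Their colength at $p$ is then at most that of the lift of $\mathfrak c'$. Linking again gives a deformation of $A$ whose generic fibre has at $p$ a Gorenstein summand of degree at most $6$ and excess $5$. By (1.2) this summand is $A_{4,6}$. ∎

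**Definition 2.3.** Let $A=S/I$ be Gorenstein with $I\subseteq\mathfrak M^2$. We call $A$ *minimal* if $\operatorname{ex}(A)>0$ and $A$ is not doubly linked to a Gorenstein algebra of smaller degree. We say that $A$ satisfies (J) if some maximal minor of the Jacobian matrix of some $n-1$ elements of $I$ is not in $I$.

Condition (J) is open in flat families, since elements of $I$ lift to any deformation.

**Lemma 2.4.** *Let $A=S/I$ be minimal. Let $\mathfrak c=(f_1,\dots,f_n)$, where the $f_i$ are general linear combinations of generators of $I\cap k[X_1,\dots,X_n]$, and write $\mathfrak c:I=(\mathfrak c,g)$. Then $g$ is integral over $I$, and $A$ does not satisfy (J).*

*Proof.* The ideal $\mathfrak c$ is a reduction of $I$. If $g$ is not integral over it, then $J=(\mathfrak c,g)$ has smaller multiplicity than $\mathfrak c$ by Rees's theorem. So $n$ general combinations of $f_1,\dots,f_n,g$ generate an ideal $\mathfrak c'$ of smaller colength than $\mathfrak c$, with $J/\mathfrak c'$ cyclic. Then $S/(\mathfrak c':J)$ is Gorenstein of smaller degree than $A$, a contradiction.

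The curve $C=S/(f_1,\dots,f_{n-1})$ is reduced by Bertini's theorem, and $g/f_n$ is integral over $C$. Let $\mu_i$ be the Jacobian minor of $f_1,\dots,f_{n-1}$ omitting $X_i$. The form $dX_i$ is $\pm\mu_i$ times a generator of $\omega_C$, and regular forms on the normalization belong to $\omega_C$. Hence $\mu_ig/f_n\in C$, that is $\mu_i\in\mathfrak c:g=I$.

Modulo $I$ the minors are $S$-multilinear in the chosen elements of $I$. So their vanishing for a general choice implies it for every choice. ∎

## 3. Limits of $G$-fat points

We shall often deform a presentation $\varphi$ to $\varphi+t\psi$. By semicontinuity at $t=\infty$, the generic degree at the origin is then at most the one given by $\psi$. Recall also that a local Gorenstein algebra of embedding dimension $h\ge2$ and degree at most $h+2$ is $A_{h,h+2}$.

**Lemma 3.1.**

*i) If $\operatorname{Ap}(F)\in\mathcal O_h$, $h\ge1$, and $y$ is a new variable, then $\operatorname{Ap}(F+y^j)\in\mathcal O_{h+1}$ for each $j\ge2$.*

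*ii) Complete intersections of embedding dimension at least $2$ are in $\mathcal O_2$. Gorenstein algebras of embedding dimension $3$ which are not complete intersections are in $\mathcal O_3$. Moreover $\mathcal O_3\subseteq\mathcal O_2$.*

*iii) If $n\ge3$, any $n$ of $l_0,\dots,l_n\in P_1$ are independent, and all $s_i\ge3$, then $\operatorname{Ap}(\sum l_i^{s_i})\in\mathcal O_{n-1}$.*

*Proof.* i) After a base change, there is a deformation $\mathcal A$ of $\operatorname{Ap}(F)$ over $k[[t]]$ with a section through the point $A_{h,h+2}$. Let $\mathfrak p$ be the ideal of the section. The ideal $0:\mathfrak p$ is free of rank one over $k[[t]]$, and a generator $\sigma$ restricts to a socle generator in each fibre. The required family is $\mathcal A[Y]/(Y\mathfrak p,\,Y^j+tY^2-\sigma)$.

ii) In the first case add $t(X_1^2,X_2^2,X_3,\dots,X_n)$ to the equations. In the second, the ideal is generated by the pfaffians of a skew matrix of odd size at least $5$ with entries in $\mathfrak M$ (see [B–E]). Add to it $t$ times the direct sum of the $5\times5$ matrix of $A_{3,5}$ and a constant invertible skew matrix. The last assertion is contained in [C–N1], Proposition 7.5.

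iii) Write the polynomial as $F=\sum\lambda_il_i^{[s_i]}$ with $\sum l_i=0$. The cone over the points $[l_i]$ has a Gorenstein local ring $R\subseteq\bigoplus k[[t_i]]$. It contains all elements of order at least $2$, and its linear forms are the $\sum a_it_i$ with $\sum a_i=0$.

Put $h=\sum\lambda_i^{-1}t_i^{s_i-1}$. As a functional on $R$, $F$ vanishes on $(h)$ but not on the socle element $t_0^{s_0}$ of $R/(h)$. So $\operatorname{Ap}(F)=R/(h)$. Now deform $h$ to $h+t\ell$, with $\ell$ a general linear form. ∎

We call $F$, or $A=\operatorname{Ap}(F)$, *full* if $\mathfrak M^2\circ F\supseteq P_{\le1}$, i.e. if $I:\mathfrak M^2\subseteq\mathfrak M^2$. The next two lemmas are variants of the normal form results in [Ia], [E–R] and [C–J–N].

**Lemma 3.2.** *If $A$ has embedding dimension $n\ge2$ and is not full, then $A\cong\operatorname{Ap}(F_0+y^2)$, where $\operatorname{Ap}(F_0)$ has embedding dimension $n-1$ and degree $\deg(A)-1$.*

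*Proof.* Let $\mathfrak m$ be the maximal ideal of $A$. The ideal $0:\mathfrak m^2$ is not contained in its annihilator $\mathfrak m^2$, so it contains some $Y$ with $Y^2\ne0$. Then $Y\notin\mathfrak m^2$ and $Y\mathfrak m=kY^2$. Hence the other generators of $\mathfrak m$ can be chosen to annihilate $Y$. ∎

Let $F$ be full of degree $s$. Denote by $E\subseteq P_2$ the space of quadratic parts of the elements of $(S\circ F)\cap P_{\le2}$. Define $E_0\subseteq E$ in the same way from $\mathfrak M^2\circ F$. Then $E^\perp$ is the space of quadratic parts of elements of $I$, so $\dim E=H(A)(2)$.

If $s\ge4$, choose coordinates so that the last $c$ of the $X_i$ span a complement $\mathcal W$ of $(I:\mathfrak M^3)\cap\mathfrak M^2$ in $I:\mathfrak M^3$. Setting $a=n-c$ and $b=\dim E_0$, we get, up to terms of degree at most $2$ in $F$,
$$F=f(x_1,\dots,x_a)+G,\qquad G\in P_3,\qquad E=E_0\oplus(\mathcal W\circ G),\qquad \dim E=b+c.$$
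Here $E_0\subseteq k[x_1,\dots,x_a]$.

**Lemma 3.3.** *Let $F$ be full.*

*i) For $G'$ near $0$ in $P_{\le3}$, the algebras $\operatorname{Ap}(F+G')$ are full, have the same $E_0$, and form a flat family.*

*ii) If $G'\in E_0P_1+P_{\le2}$, then $\operatorname{Ap}(F+G')\cong\operatorname{Ap}(F)$.*

*iii) Let $s\ge4$ and $G'\in P_3$. If $W\mapsto W\circ G'$ embeds $\mathcal W$ in $P_2/E_0$, then $\deg\operatorname{Ap}(f+G')=\deg\operatorname{Ap}(F)$.*

*Proof.* Put $M=\mathfrak M^2\circ F$, so that $\deg\operatorname{Ap}(F)=1+n+\dim M$.

i) We have $\mathfrak M^2\circ(F+G')\subseteq M$, with equality near $G'=0$.

ii) Let $v\in P_1$ and $D\in\mathfrak M^2$ with $\deg(D\circ F)\le2$. The automorphism $X_i\mapsto X_i+(X_i\circ v)D$ transforms $F$ into $F+v(D\circ F)+v^{[2]}(D^2\circ F)$. Taking $D\circ F\in P_{\le1}$ we can add any linear or quadratic term, and constants are irrelevant. General $D$ then give all of $E_0P_1$.

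iii) Put $F'=f+G'$. Suppose $D\notin\mathfrak M^2$ and $\deg(D\circ F')\le1$. Then $\deg(D\circ F)\le2$, so the linear part $W$ of $D$ lies in $\mathcal W$ and $W\circ G'\in E_0$, a contradiction. It follows that $S\circ F'$ contains $P_{\le1}$, hence contains $M$, and that $M$ has codimension $n+1$ in it. ∎

We write $\equiv$ for congruence of cubics modulo $E_0P_1$. If $s=3$ we may assume that $F$ is a concise cubic. If $a=1$ we may assume $f=x^s$, after acting on $F$ by a unit. Completing the cube shows:

**(3.4)** If $u^2\in E_0$, then $uw^2+\varepsilon w^3$ is congruent to a cube for each $\varepsilon\ne0$.

**Lemma 3.5.** *Let $A$ be full with $n\ge4$ and $\deg(A)\le13$. Then $n\le5$, and one of the following holds:*

- *$s=3$;*
- *$a=b=1$, where $n=5$ forces $s=4$ and $\deg(A)=13$;*
- *$n=4$ and $a=b=2$, where $\deg(A)\le12$ forces $s=4$;*
- *$n=4$, $s=4$, $\deg(A)=13$, and $(a,b)$ is $(2,3)$ or $(3,3)$.*

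*Proof.* We have $\deg(A)=2n+2+r$, where $r=\dim\mathfrak M^2/(I:\mathfrak M^2)$. So $n\le5$ and $r\le3$.

Let $s\ge4$. By the symmetric decomposition ([Ia]; [C–J–N], Section 2.3),
$$H(A)-(0,c,c)=(1,a,b,\dots)=\Delta_0+\dots+\Delta_{s-4}.$$
This sequence obeys Macaulay's bound. Each $\Delta_i$ is symmetric about $(s-i)/2$, and $\Delta_0$ is the Hilbert function of a form of degree $s$. Thus $r=\sum_i\sum_{j=2}^{s-i-2}\Delta_i(j)\ge s-3$.

If $s=4$, then $b=r$, and $a\le b$ by the theorems of Macaulay and Gotzmann. If $s\ge5$, then $\Delta_0=(1,\dots,1)$. For $s=5$ the sequence is $(1,a,b,a,1,1)$ with $b=r-1\le2$, so $a\le b$. For $s=6$ we get $b=1$, and Macaulay's bound gives $\Delta_1=\Delta_2=0$. Finally $a=1$ always forces $b=1$. ∎

**Proposition 3.6.** *Let $A$ be local Gorenstein of degree at most $12$, and not a complete intersection. Then $A\in\mathcal O_3$ or $H(A)=(1,5,5,1)$.*

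*Proof.* By Lemma 3.1 we may assume that the embedding dimension is at least $4$. If $A$ is not full, the algebra $\operatorname{Ap}(F_0)$ of Lemma 3.2 is a complete intersection or, by induction, lies in $\mathcal O_3$. In both cases it lies in $\mathcal O_2$, so $A\in\mathcal O_3$.

If $A$ is full and $H(A)\ne(1,5,5,1)$, then $n=4$ and $F=f+G$, with $f$ one of $0$, $x^s$, $x^4+y^4$, $x^3y$. The last case is a flat limit of the third, since in both the degree is at most $12$.

By Sylvester's pentahedral theorem, $\sum_{i=0}^4l_i^2P_1=P_3$ for general $l_i$. So in the first three cases a general $G$ is congruent to a sum of $5$, $4$ or $3$ general cubes respectively. Now apply Lemmas 3.3 and 3.1 iii). ∎

## 4. Algebras of embedding dimension $4$

In this section $A=\operatorname{Ap}(F)$ is full and minimal, the variables are $x,y,z,w$, and $B\subseteq\mathbb P(P_1)=\mathbb P^3_k$ is the scheme defined by the quadrics in $E^\perp$.

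**Lemma 4.1.** *If $\dim E=4$ and $B$ is a finite, possibly empty, local complete intersection, then $A\in\mathcal O_4$.*

*Proof.* By the theorems of Macaulay and Gotzmann, $\deg(B)\le4$. Take $f_1,\dots,f_4,g$ as in Lemma 2.4, so that $g\in\mathfrak M^2$. The quadratic parts $q_i$ of the $f_i$ are general in $E^\perp$. Therefore $q_1,q_2,q_3$ define a scheme of degree $8$ which is a disjoint union $B\sqcup B''$, and $q_4$ has no zero on $B''$.

Let $C=S/(f_1,f_2,f_3)$ and let $\ell$ be a general linear form. The Hilbert function of $C$ is $1,4,7,8,8,\dots$, so its blow-up $\widetilde C=C[\mathfrak M/\ell]$ satisfies $\ell^3\widetilde C=\mathfrak M^3C$. The decomposition of $\operatorname{spec}(\widetilde C/\ell)=B\sqcup B''$ lifts to $\widetilde C=C'\oplus C''$, and $f_4/\ell^2$ is a unit in $C''$.

Let $\mathfrak p$ be the kernel of $S\to C'$. For $p\in\mathfrak p\cap\mathfrak M^3$ we have $pg/f_4\in\ell^3C''\subseteq C$. Thus
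$$\mathfrak p\cap\mathfrak M^3\subseteq I .$$
Since $A$ is full, this gives $\mathfrak p\subseteq\mathfrak M^2$. The Cohen–Macaulay curve $R=S/\mathfrak p$ therefore has embedding dimension $4$ and multiplicity $\deg(B)\le4$. So it has minimal multiplicity: its maximal ideal satisfies $\mathfrak m^2=\ell\mathfrak m$, and $B$ has degree $4$ and spans $\mathbb P^3_k$.

Both $A$ and $A_{4,6}$ are quotients of $R$. Indeed, for $p\in\mathfrak p$ the polynomial $p\circ F$ is a constant depending only on the quadratic part of $p$. Changing $F$ by a quadric, as Lemma 3.3 allows, we get $\mathfrak p\subseteq I$. On the other hand, a generator of the dualizing module of $B$ defines a non-degenerate quadric in $P_2$ annihilated by $\mathfrak p$.

Next, each ideal $K\subseteq\mathfrak m^2$ with $R/K$ Artinian Gorenstein is isomorphic to $\omega=\omega_R$. Indeed $(\omega:K)/\omega$ is cyclic, and
$$\mathfrak m(\omega:K)\supseteq\ell(\omega:\mathfrak m^2)=\omega:\mathfrak m\supseteq\omega,$$
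so $\omega:K$ is cyclic.

Thus $A$ and $A_{4,6}$ are the cokernels of injections $\varphi,\psi\colon\omega\to R$ with images in $\mathfrak m^2$. The cokernel of $\varphi+t\psi$ is a flat deformation of $A$ whose generic fibre is $A_{4,6}$ at the origin. ∎

**Lemma 4.2.** *If $F=F_0+uw^2$, where $F_0,u\in k[x,y,z]$ and $0\neq u^2\in E_0$, then $A\in\mathcal O_4$.*

*Proof.* Some derivative of $F_0$ has leading form $u^2$. So the annihilator $I_0\subseteq k[[X,Y,Z]]$ of $F_0$ kills $u$, and $I_0\subseteq I\subseteq\mathfrak M^2$.

If $I_0$ were a complete intersection, its Jacobian determinant would generate the socle of $\operatorname{Ap}(F_0)$. It would not annihilate $F$, against Lemma 2.4. Hence $\operatorname{Ap}(F_0)\in\mathcal O_3$. By (3.4), $A$ is a limit of algebras isomorphic to $\operatorname{Ap}(F_0+w^3)$, which is in $\mathcal O_4$. ∎

We say that $F$ *degenerates* to $F'$ if $F'$ is an initial form of $F$ for some weights on the variables and the two apolar algebras have the same degree. In all our uses the equality of degrees is clear or follows from Lemma 3.3 iii). By Lemma 2.4, $F$ cannot degenerate, in one or several steps, to a polynomial satisfying (J).

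The following polynomials satisfy (J). The last column is the result of applying the indicated minor to the polynomial.

| | polynomial | elements of $I$ | variables | value |
|---|---|---|---|---|
| (J0) | $F_0(x,y,w)+z^{[j]}$, $j\ge3$ | $ZX,\ ZY,\ ZW$ | $X,Y,W$ | $z^{[j-3]}$ |
| (J1) | $x^{[2]}w+xyz$ | $Y^2,\ Z^2,\ XW-YZ$ | $Y,Z,W$ | $4$ |
| (J2) | $x^{[s]}+xyw+yz^{[2]}$ | $Y^2,\ W^2,\ XZ$ | $Y,W,Z$ | $4$ |
| (J3) | $x^{[s]}+xyw+y^{[2]}z$ | $YW-X^{s-1},\ XW-YZ,\ XZ$ | $X,W,Z$ | $-s-1$ |
| (J4) | $x^{[3]}y+z^{[4]}+xzw$ | $YZ,\ ZW-X^2Y,\ XW-Z^3$ | $Y,W,Z$ | $-5$ |
| (J5) | $x^{[3]}z+x^{[2]}y^{[2]}+y^{[2]}w$ | $XW,\ YW-X^2Y,\ YZ$ | $W,X,Z$ | $-3$ |

**Proposition 4.3.** *If $\deg(A)\le13$, then $A\in\mathcal O_4$.*

*Proof.* We go through Lemma 3.5. Unless $(a,b)=(2,3)$ we have $\dim E=4$, and by Lemma 4.1 we may assume that $B$ is not a finite local complete intersection. A curve in $B$ imposes at most four conditions on quadrics, so it is a line. Thus $B$ contains a line or has a tangent space of dimension at least $2$. Equivalently, $E$ contains a three-dimensional subspace
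$$E'=\operatorname{Sym}^2L\quad(\dim L=2)\qquad\text{or}\qquad E'=uL\quad(u\in L,\ \dim L=3),$$
where $L\subseteq P_1$.

When $a=2$, call $G$ *split* if it is a limit of cubics congruent to the sum of two cubes and a cubic in $x,y$. In this case $A\in\mathcal O_4$ by Lemmas 3.3 and 3.1, because Gorenstein algebras of embedding dimension $2$ are complete intersections.

*The case $s=3$.* Since $E$ contains a square, we may assume $D\circ F=x^2$ for a linear operator $D$. If $D\circ x\ne0$, then $F$ has the form (J0). Otherwise $F=x^2w+xq(y,z)+C(y,z)$ in suitable coordinates. Translating $y,z$ by multiples of $x$ adds to $q$ an arbitrary first derivative of $C$. As $F$ is concise, we can make $q$ non-degenerate in this way. Then $F$ degenerates to (J1). So this case does not occur.

*The case $a=1$.* Here $G\equiv xQ+C$ with $Q,C\in k[y,z,w]$. If $C$ is concise in three variables, $F$ degenerates to $x^s+C$, which has the form (J0). So $\mathcal K=\{W\in\mathcal W\mid W\circ C=0\}$ is non-zero. If $W^2\circ Q\ne0$ for some $W\in\mathcal K$, we complete the square and apply Lemma 4.2.

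Otherwise $\mathcal K$ is isotropic for $Q$ and meets its radical trivially, so $\dim\mathcal K=1$. Then $G\equiv xyw+\lambda xz^2+C(y,z)$, with $C$ concise in $y,z$. A first degeneration removes $\lambda xz^2$. A second keeps only the monomial of $C$ with the highest power of $z$. We reach (J0), (J2) or (J3), a contradiction.

*The case $a=b=2$.* Suppose first that $E\supseteq\operatorname{Sym}^2\langle x,y\rangle$. Then some non-zero $W\circ G$ is a quadric in $x,y$. Up to a cubic in $x,y$, we get $G\equiv v^2w+uz^2+\lambda z^3$ with $u,v\in\langle x,y\rangle$. For $\lambda\ne0$ we can remove $uz^2$ by changing $z$ and $w$. Since $3v^2w=\lim((v+\varepsilon w)^3-v^3)/\varepsilon$, the cubic $G$ is split for $\lambda\ne0$, hence for all $\lambda$.

Suppose now that $E\cap\operatorname{Sym}^2\langle x,y\rangle=E_0$. Note that $E'\cap E_0\ne0$. If $E'=\operatorname{Sym}^2L$, then $E=E'+E_0$ involves only three variables, so it is annihilated by some non-zero $W\in\mathcal W$. But then $\mathcal W$ annihilates $W\circ G$, which is therefore a quadric in $x,y$, a contradiction. Hence $E'=uL$, with $u\in\langle x,y\rangle$ and $u^2\in E_0$.

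If $E=E'+E_0$, then $G\equiv uQ$ up to a cubic in $x,y$. A general $Q$ is the sum of two squares and a quadric in $x,y$. So $G$ is split by (3.4).

Otherwise $E_0\subseteq E'$. We may take $u=x$, $E_0=\langle x^2,xy\rangle$ and $W\circ G=xe$ with $0\neq e\in\langle z,w\rangle$. If $W\circ e\ne0$, Lemma 4.2 applies. If not, we may assume
$$G\equiv xzw+C(y,z),\qquad E=\langle x^2,xy,xz,xw+Z\circ C\rangle .$$
If $Z\circ C$ had rank $2$, then $B\cong\operatorname{spec}(A_{2,4})$ would be a local complete intersection. So $Z\circ C$ is a square, and $C$ is a limit of cubics $\alpha l^3+\beta y^3$ with $l=z+\gamma y$ and $\alpha\ne0$. Now $xzw+\alpha l^3\equiv xlw+\alpha l^3$. After adding $\varepsilon xw^2$ and completing the square and the cube, this is congruent to $\varepsilon xw'^2+\alpha l'^3$. Again $G$ is split by (3.4).

*The case $a=b=3$.* The quartic $f$ is one of
$$x^{[4]}+y^{[4]}+z^{[4]},\qquad x^{[3]}y+z^{[4]},\qquad x^{[3]}z+x^{[2]}y^{[2]}$$
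(see [I–K], Theorem 5.3, and [L–T], Section 10). Accordingly $E_0$ is $\langle x^2,y^2,z^2\rangle$, $\langle x^2,xy,z^2\rangle$ or $\langle x^2,xy,y^{[2]}+xz\rangle$. In each case $E'\ne E_0$, so $\dim(E'\cap E_0)=2$ and $E=E'+E_0$.

If $E'$ involves $w$, this forces $E'=uL$ with $u^2\in E_0$. For a suitable choice of $w$ we then have $W\circ G\in uw+E_0$, and Lemma 4.2 applies.

Otherwise $G=wQ+C$ with $Q,C\in k[x,y,z]$, and $B$ is the base locus of a pencil of plane conics. It is not a complete intersection, so it contains a line and we may take $E'=\operatorname{Sym}^2L$. Since $\dim(E'\cap E_0)=2$, the choices for $Q$, up to symmetry and modulo $E_0$, are $xy$ for the first quartic, $y^2$ or $xz$ for the second, and $y^2$ for the third. Then $F$ degenerates to $f+wQ$, which is (J0), (J0), (J4) or (J5) respectively, a contradiction.

*The case $(a,b)=(2,3)$.* Here $E_0=\operatorname{Sym}^2\langle x,y\rangle$ and $G\equiv xq_1+yq_2+C$, with $q_1,q_2,C\in k[z,w]$. If $C=0$, then $G$ is split by (3.4), because two general binary quadrics diagonalize simultaneously.

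If $C\ne0$, then in suitable coordinates $F$ degenerates to one of
$$f+z^3+xw^2,\qquad f+C\quad(C\text{ concise in }z,w),\qquad f+z^3+xzw .$$
The first has the form (J0). For the other two, the ideal contains $YZ$, $YW$, some $XW-\lambda Z^2$, and the two cubics $h_1,h_2\in k[X,Y]$ generating the annihilator of $f$. The minors include $Y^2h'$ and $XYh'$ for each first derivative $h'$ of $h_1$ or $h_2$.

If (J) failed, all four $h'$ would annihilate the concise binary cubic $Y\circ f$, so they would be proportional. Then $h_1,h_2$ would be multiples of the same cube, which is absurd. Hence (J) holds, and $C\ne0$ does not occur. ∎

## 5. Algebras of embedding dimension $5$

Until Proposition 5.7, $F$ is a concise cubic in five variables and $V$ is the space of linear operators. The *rank* of $l\in V$ is the rank of the quadric $l\circ F$. By Lemma 3.1 iii),

**(5.1)** if $F\in\sigma_6$, then $A\in\mathcal O_4$, hence $\operatorname{ex}(A)>0$.

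**Lemma 5.2.** *If some $l\in V$ has rank $1$, or if $F=zQ+\lambda z'^3$ with $z,z'$ linear, then $F\in\sigma_6$.*

*Proof.* In the first case $F$ is $y^3+G$ or $u^2y+G$, where $G$ and $u$ involve the four variables other than $y$. The second form is a limit of the first, and $G\in\sigma_5$ by Sylvester's theorem.

In the second case we may take $Q$ general. Modulo $z$ it is a sum of four squares, one of which is a multiple of $z'^2$. As in (3.4), $F$ is a limit of sums of four cubes and a cubic $z^2v$, and $z^2v\in\sigma_2$. ∎

Suppose that $I$ contains the ideal of the rational normal quartic $v=(s^4,s^3t,\dots,t^4)$. Then $F$ is a functional on binary forms of degree $12$. Its apolar ideal in $k[s,t]$ is $(f,g)$ with $\deg f+\deg g=14$. If one of the degrees is at most $6$, then $F\in\sigma_6$.

**Lemma 5.3.** *If $\deg f=\deg g=7$, then $\operatorname{ex}(A)=0$.*

*Proof.* Lift each binary octic $\varphi$ to the quadric $q_\varphi$ whose bilinear form is the $(4,4)$-polarization of $\varphi$. Then $I$ is generated by $I_2=K\oplus L$. Here $K$ is spanned by the six minors $X_iX_{j+1}-X_{i+1}X_j$ defining the curve, and $L=\langle q_{sf},q_{tf},q_{sg},q_{tg}\rangle$.

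A homomorphism $I\to A$ of degree $-2$ vanishes on $K$, because of the linear syzygies among the minors. It then vanishes on $L$, since $s^3t\cdot sf=s^4\cdot tf$, and likewise for $g$. By duality $(I/I^2)_j=0$ for $j\ge5$. Let $\delta$ be the dimension of the kernel of $\operatorname{Sym}^2I_2\to\operatorname{Sym}^4V$. Then
$$\dim I/I^2=10+34+(70-55+\delta)=59+\delta .$$
So we must show that $\delta=1$.

Let $\rho$ be in the kernel. Restricting to the curve shows that its component in $\operatorname{Sym}^2L$ is $\lambda(q_{sf}q_{tg}-q_{sg}q_{tf})$. Put $s=1$ and consider the derivation $\nu(\Phi)=d\Phi_{v(t)}(v''(t))$ along the curve. We have $\nu(q_\varphi)=\frac37\varphi''$, while $\nu(K)$ consists of polynomials of degree at most $4$. Hence $\nu(\rho)=0$ gives
$$\tfrac67\lambda(fg'-f'g)\in(f,g)_{12}.$$
The Jacobian of $f,g$ generates the socle of $k[s,t]/(f,g)$, so $\lambda=0$.

Write the component of $\rho$ in $K\otimes L$ as $k_1q_{sf}+k_2q_{tf}+k_3q_{sg}+k_4q_{tg}$, and let $M_i$ be the symmetric matrix of $k_i$. The differential of $\rho$ along the curve gives
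$$f\,(sM_1+tM_2)v+g\,(sM_3+tM_4)v=0 .$$
The coefficients of $f$ and $g$ have degree $5<7$, so they vanish. In terms of the standard basis, $M_1e_0=M_2e_4=0$ and $M_1e_{i+1}=-M_2e_i$. Thus $M_1$ is a Hankel matrix whose first and last columns are zero. Hence $M_1=M_2=0$, and likewise $M_3=M_4=0$.

Finally, the six minors map $\mathbb P^4_k$ dominantly to the Plücker quadric, since a general binary quartic is determined by the span of its first derivatives. So the Plücker relation is the only one in $\operatorname{Sym}^2K$. ∎

**Lemma 5.4.** *If $F\in\sigma_7$, then $I$ contains the ideal of a rational normal quartic, or some non-zero $l\in V$ has rank at most $2$.*

*Proof.* Seven general points lie on a rational normal quartic. So for general $F\in\sigma_7$ there are a hyperplane $j\colon U\hookrightarrow V$ and a non-zero $\eta\in\operatorname{Hom}(U,V)/kj$ such that $u\eta(u')-u'\eta(u)\in I$ for all $u,u'\in U$. The pairs $(U,[\eta])$ form a projective variety, so such a pair exists for every $F\in\sigma_7$.

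If every $\eta-\lambda j$ is injective, Kronecker's classification of pencils shows that these quadrics define a rational normal quartic. Otherwise we may assume $\ker\eta\ne0$, and then $\ker\eta\cdot\operatorname{im}\eta\subseteq I$. If one of the two factors has dimension $3$, we are done. If both have dimension $2$, then $\ker\eta\circ F$ is a pencil of quadrics in three variables, and it has a singular member. ∎

Let $\Delta$ be a half-spin representation of $\operatorname{Spin}_{10}$, and let $R=k[\Delta]/I_R$ be the ring of the cone over the spinor tenfold. It is a Gorenstein domain of degree $12$. Its minimal resolution has ranks $1,10,16,16,10,1$ in degrees $0,2,3,5,6,8$ (see [R–S]). Recall also that $\sigma_7$ is a hypersurface in the space of cubics in five variables (see [Ot], where its equation is found).

**Proposition 5.5.** *Theorem B ii) holds. If $F\notin\sigma_7$, then $\operatorname{ex}(A)=0$.*

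*Proof.* Let $\mathcal U\subseteq\operatorname{Hom}(k^5,\Delta)$ be the set of maps $\iota$ under which the preimage of the cone is $\{0\}$. It is the complement of an irreducible hypersurface, defined by the Chow form. Sending $\iota$ to the cubic apolar to $\iota^*I_R$ gives a morphism $\pi\colon\mathcal U\to\mathbb P^{34}_k$. It is invariant under the $46$-dimensional group $\Gamma=k^*\cdot\operatorname{Spin}_{10}$.

We claim that the fibres of $\pi$ are orbits. Put $T_i=\operatorname{Tor}_i^{k[\Delta]}(R,k)$. The product $T_1\otimes T_2\to T_3$ is non-zero. Otherwise, for degree reasons, multiplication by a quadric of $I_R$ on the second module of the resolution, of rank $16$, would factor through the first, of rank $10$. By Poincaré duality in the Tor algebra, $\operatorname{Sym}^2T_2\to T_4$ is non-zero too. By equivariance it is the system of quadrics defining a spinor tenfold in $\mathbb P(T_2)$.

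If $\pi(\iota)=\pi(\iota')$, comparing the two resolutions gives an automorphism $\alpha$ of the algebra $T_\bullet$. The comparison maps are the constant matrices $\alpha_i$, as the resolution is pure. Every projective automorphism of the spinor tenfold comes from $\operatorname{Spin}_{10}$. So after moving $\iota'$ by $\Gamma$ we may assume $\alpha_2=1$. Then $\alpha_4=1$, and $\alpha_1$ is a scalar by duality. The two matrices of linear syzygies are thus proportional. The entries of the syzygy matrix of $R$ span $\Delta^*$, so $\iota$ and $\iota'$ are proportional. This proves the claim.

All orbits are therefore closed, and the affine variety $\mathcal U/\Gamma$, of dimension at least $80-46=34$, injects into $\mathbb P^{34}_k$. By Zariski's Main Theorem it is an open subset. Being affine, it has a hypersurface as complement. This hypersurface is irreducible, because every unit on $\mathcal U$ invariant under homotheties is constant.

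A rational normal quartic has linear third syzygies. So $\operatorname{Tor}_3(A,k)_4\ne0$ for general $F\in\sigma_7$, and by semicontinuity for every concise $F\in\sigma_7$. The complement therefore contains $\sigma_7$, hence equals it. This proves Theorem B ii).

For each section we have $(I_R/I_R^2)\otimes A=I/I^2$. For a general section this has length $60$, by Lemma 5.3 and semicontinuity. Since $60=5\cdot12$ is the multiplicity of $I_R/I_R^2$, this module is Cohen–Macaulay. So the length is $60$ for every section. ∎

**Proposition 5.6.** *If $F\notin\sigma_6$, then $\operatorname{ex}(A)=0$.*

*Proof.* Suppose that the locally closed set $\mathcal Z$ of concise cubics outside $\sigma_6$ with positive excess is non-empty. By the results above, each $F\in\mathcal Z$ admits an $l$ of rank $2$ and none of rank $1$. In particular $I_2$ has no base points.

Take $F$ general in a component of $\mathcal Z$. Choose $l$ of rank $2$, with $l^2\in I$ if this is possible. By generic smoothness we may assume that each tangent vector $\dot F$ to $\mathcal Z$ at $F$ lifts to a tangent vector $(\dot F,\dot l)$ to the variety of pairs with $l$ of rank $2$.

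Let $W=\langle w_1,w_2,w_3\rangle\subseteq V$ be the kernel of $l\circ F$, and put $N=I\cap\operatorname{Sym}^2W$. The quadric $l\circ\dot F+\dot l\circ F$ vanishes on $W$. Hence
$$ql\circ\dot F=0\qquad\text{for all }q\in N.\tag{5.6.1}$$

*Step 1: tangent vectors obtained by linkage.* Let $0\ne q\in N$, and let $q_1,\dots,q_4\in I_2$ be general. Then $\mathfrak c=(q_1,\dots,q_4,q)$ is a complete intersection, and $\mathfrak c:I=(\mathfrak c,g)$ for a quadric $g$. By Lemma 2.2, the ideals $(q_1,\dots,q_4,q+tg):g$ define a curve $F_t$ in $\mathcal Z$ near $t=0$. Differentiating $l(q+tg)\circ F_t=0$ and using (5.6.1), we get $lg\in I$.

Now $\mathfrak c:lg=I:l=(w_1,w_2,w_3,p_1,p_2)$, where $p_1,p_2$ are quadrics. They can be chosen in $I$, because $I_2$ has no base points. The link $\mathfrak c:(I:l)=(\mathfrak c,lg)$ is generated modulo $\mathfrak c$ by the determinant of any matrix expressing $q_1,\dots,q_4,q$ in terms of $w_1,w_2,w_3,p_1,p_2$. So this determinant is in $I$. By continuity this holds for all $q_1,\dots,q_4\in I_2$, and we take $q_3=p_1$, $q_4=p_2$.

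Put $w=(w_1,w_2,w_3)$ and $U=\{\beta\in V^3\mid\beta\cdot w\in I\}$. Let $\alpha\in W^3$ satisfy $0\ne\alpha\cdot w\in N$. We have shown that $\det(\alpha,\beta,\gamma)\in I$ for all $\beta,\gamma\in U$. Since $U$ is the kernel of $w\colon V^3\to A_2$, and $A_2$ is dual to $V$, this says:

**(5.6.2)** for each $\beta\in U$ there is $m\in V$ such that the entries of $\alpha\times\beta-mw$ lie in $I$.

*Step 2: if $w_1,w_2\in W$ are independent and $w_1w_2\in I$, then both have rank $2$.* Let $K_i\subseteq V$ be the kernel of $w_i\circ F$. Apply (5.6.2) to $\alpha=(w_2,0,0)$. We get $m\in K_1$ and $m+\beta_3\in K_2$, so $\beta_3\in K_1+K_2$.

The possible $\beta_3$ form the kernel of $w_3\colon V\to(A/(w_1,w_2))_2$. The target is dual to $K_1\cap K_2$, and $l$ annihilates the image. Hence $\dim(K_1+K_2)\ge6-\dim(K_1\cap K_2)$, that is $\dim K_1+\dim K_2\ge6$. As $\dim K_i\le3$, the assertion follows.

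*Step 3: linear spaces of rank $2$.* Let $W'\subseteq V$ have dimension at least $2$, with all non-zero elements of rank $2$. By Bertini's theorem the quadrics in $W'\circ F$ either involve only two variables or have a common factor $z$. The first alternative would give a square, so $W'\circ F=zL$ with $z\notin L$.

The symmetry of second derivatives then gives $W'\circ z=0$. So $u^2\circ F\in kz$ for $u\in W'$, and $u^2\in I$ for some non-zero $u\in W'$.

If $l^2\in I$, then $l\in W$, and by Step 2 we may take $W'=W$. Then $l\circ F=zz'$ and $W=\langle z,z'\rangle^\perp$. So $F=zQ+\lambda z'^3\in\sigma_6$, a contradiction. Therefore $l\notin W$, and by the choice of $l$ no space $W'$ as above exists. By Step 2, $N$ contains no pencil with a common factor.

*Step 4: conclusion.* Choose coordinates $x_1,x_2,x_3,y,z$ with $w_i=X_i$ and $l=Y$. Then
$$F=H(y,z)+C(x)+zQ(x)+z^2L(x),$$
and $N$ is the space of conics apolar to both $C$ and $Q$. If a non-zero $u\in W$ annihilated $C$, then $uW\cap N$ would contain a pencil. So $C$ is concise, and $\dim N$ is $2$ or $3$.

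Let $\dim N=3$. Then $Q$ is a derivative of $C$, and a translation of the $x_i$ by multiples of $z$ makes $Q=0$. If $L=0$, then $F=H+C\in\sigma_6$, since $H\in\sigma_2$ and $C\in\sigma_4$. So $L\ne0$.

The net $N$ contains infinitely many conics of rank $2$. By Step 2, infinitely many $[u]\in\mathbb P(W)$ have rank $2$. If such a $u$ has $u\circ L\ne0$, then $u\circ C$ is a square. This happens for at most three $[u]$, because four distinct squares in a net of conics force the net to involve only two variables. So infinitely many of these $[u]$ lie on the line $u\circ L=0$. The whole line then has rank $2$, against Step 3.

Let $\dim N=2$. Then $N=\langle f_1,f_2\rangle$ with $f_1,f_2$ coprime. Apply (5.6.2) to the gradients $\alpha=\nabla f_1$, $\beta=\nabla f_2$. Since $YW\subseteq I$, we may take $m\in W+kZ$. If $m\in W$, then for general $\gamma\in k^3$ the Jacobian $\det(\alpha,\beta,\gamma)$ lies in the complete intersection $(f_1,f_2,\gamma\cdot w)$, which is impossible. Hence $m\notin W$.

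The quadrics $\alpha\cdot w$, $\beta\cdot w$ and the entries of $mw-\alpha\times\beta$ are the pfaffians of a skew $5\times5$ matrix of linear forms in $X_1,X_2,X_3,Z$. They define a finite subscheme of $\mathbb P^3_k$. They annihilate $F$ and $H$, hence $F-H$.

Moving $\alpha,\beta$ to general elements of $W^3$ deforms the homogeneous coordinate ring of this scheme flatly to that of five distinct points, one of which is $[z]$. So $F-H$ is a limit of sums of four cubes and a multiple of $z^3$. Every binary cubic is in $\sigma_2$, so $F\in\sigma_6$. This final contradiction shows that $\mathcal Z$ is empty. ∎

Together with (5.1), this completes the proof of Theorem B.

**Proposition 5.7.** *If $A$ is full and minimal, of embedding dimension $5$ and degree at most $13$, then $A\in\mathcal O_4$.*

*Proof.* If $s=3$, apply Proposition 5.6 and (5.1). Otherwise Lemma 3.5 allows us to take $F=x^4+xQ+C$, with $Q,C\in k[y_1,\dots,y_4]$.

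If $C$ is concise, $F$ degenerates to $x^4+C$. The elements $XY_1,\dots,XY_4$ of its ideal give the minor $X^4$, so (J) holds, a contradiction.

So we may assume $C\in k[y_1,y_2,y_3]$. By Lemma 3.3 it suffices to treat a general such pair $(Q,C)$. Then $Q=y_4^2+Q'(y_1,y_2,y_3)$ after a change of $y_4$. The conics apolar to $C$ and $Q'$ form a pencil with four distinct base points, so $C=\sum_{i=1}^4l_i^3$ and $Q'=\sum3\lambda_il_i^2$. Thus
$$xQ+C\equiv xy_4^2+\sum_{i=1}^4(l_i+\lambda_ix)^3 .$$
We conclude by (3.4) and Lemma 3.1 iii). ∎

## 6. The spinor cone and the Cayley cone

We treat two cases together.

- $n=3$, $\mu=5$, $\Delta=\wedge^2k^5$, and $q_1,\dots,q_\mu$ are the quadrics defining the Grassmannian $G(2,5)$.
- $n=5$, $\mu=10$, $\Delta$ is the half-spin representation, and $q_1,\dots,q_\mu$ define the spinor tenfold. They satisfy one quadratic relation $\rho(q)=0$.

In $k\oplus\Delta\oplus k^\mu$, with coordinates $(t,s,v)$, consider the equations
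$$tv_j=q_j(s),\qquad\sum_j\ell_j(s)v_j=0,\qquad\rho(v)=0\ \ (\text{if }n=5),\tag{6.1}$$
where $\sum\ell_jq_j=0$ runs over the linear syzygies. These are the standard generators of the ideal of a cone $\Sigma$ of codimension $\mu$. It is the cone over the spinor tenfold if $n=3$, and over the Cayley plane if $n=5$.

For $G(2,5)$, the spinor tenfold and the Cayley plane, Bott's theorem gives $H^1(\mathcal O(j))=H^1(T(j))=0$ for all $j$. So the three cones have $T^1=0$ (see [Sc]).

Let $A_0=k[X_1,\dots,X_n]/I_0=\operatorname{Ap}(F_0)$ be an Artinian linear section, with $I_0=(q_j(\iota X))_j$ and homogeneous socle generator $\sigma$. Put
$$A=\operatorname{Ap}(F_0+y^2)\cong k[X_1,\dots,X_n,Y]/I,\qquad I=(I_0,\ YX_i,\ Y^2-\sigma).$$
Thus $A=A_0\oplus kY$ has Hilbert function $(1,4,1)$ or $(1,6,5,1)$. Deformations of other connected sums are studied in [Os], and the case $n=3$ below may be known to experts.

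**Proposition 6.2.** *We have $\operatorname{ex}(A)=\mu$. Up to a smooth factor, the versal deformation space of $A$ is the completion of $\Sigma$ at its vertex.*

*Proof. First order.* Since $\operatorname{ex}(A_0)=0$, the conormal module of the cone $\{q=0\}$ is Cohen–Macaulay, as in Proposition 5.5. So the formation of its dual commutes with passing to $A_0$. As the cone is rigid, each first order deformation of $I_0$ is obtained by replacing $\iota X$ with $\iota X+\varepsilon\xi(X)$, where $\xi\in\Delta\otimes k[X]$.

In particular $\operatorname{Hom}(I_0,A_0)$ vanishes in degree $-2$. In degree $-1$ it has dimension $15-5=10$ or $60-44=16$, which is $\dim\Delta$. So $s:=\xi(0)$ is determined by the deformation.

For $\varphi\in\operatorname{Hom}(I,A)$ and $f\in I_0$ write
$$\varphi(f)=\varphi_0(f)+v(f)Y,\qquad\varphi(YX_i)=a_i+c_iY,\qquad\varphi(Y^2-\sigma)=b+tY,$$
with $\varphi_0(f),a_i,b\in A_0$. The relations among the generators of $I$ amount to the following conditions:

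- $\varphi_0\in\operatorname{Hom}(I_0,A_0)$ and $v\in\operatorname{Hom}(I_0,k)=k^\mu$;
- $X_i\mapsto a_i$ defines a homomorphism $a\colon(X)\to A_0$ with $a(f)=v(f)\sigma$;
- $X_ib=c_i\sigma-\varphi_0(X_i\sigma)$.

Since $A_0$ is self-injective, each $v$ extends to some $a$. The general extension is $a_i=hX_i+a_i(v)$, where $h\in A_0/(\sigma)$ and $a_i(v)$ is linear in $v$. For the same reason $b$ always exists, and it is unique modulo $\sigma$. So $\varphi_0,v,h,c,t$ are arbitrary. With $d_0=\deg(A_0)$ we get
$$\dim\operatorname{Hom}(I,A)=nd_0+\mu+(d_0-1)+n+2=(n+1)(d_0+1)+\mu .$$

*Second order.* The functions $c_i$ and $h(0)$ are coordinates along the translations. Let $(\Lambda,\mathfrak n)$ be the complete local ring of a slice to the translations, with tangent space $c=h(0)=0$. The components of $s,v,t$ are part of a minimal system of generators of $\mathfrak n$. By (1.1), $\dim\Lambda=\dim_k(\mathfrak n/\mathfrak n^2)-\mu$.

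The universal algebra $\mathcal A$ is free over $\Lambda$, on $Y$ and a homogeneous basis of $A_0$ containing $1$, the $X_i$ and $\sigma$. Put $\zeta=\iota X+\xi(X)$. With a suitable choice of the sign of $\xi$, we have in $\mathcal A$
$$q_j(\zeta)=v_jY+r_j,\qquad YX_i\in a_i+\mathfrak n^2\mathcal A,\qquad Y^2\in\sigma+b+tY+\mathfrak n^2\mathcal A,$$
where $r_j\in\mathfrak n^2\mathcal A$. Let $r_j^0$ be the coefficient of $1$ in $r_j$. Modulo $\mathfrak n^2$, the coefficient of $Y$ in the class of $p\in k[X]$ is a linear form in $v$, and it is zero if $p\in(X)^3$.

We now compute modulo $\mathfrak n^3$. A linear syzygy $\sum\ell_j(\zeta)q_j(\zeta)=0$ gives
$$\sum v_j\ell_j(s)\,Y+\sum v_j\ell_j(\iota a)+\sum\ell_j(\iota X)\,r_j=0 .$$
The coefficient of $Y$ yields $\sum\ell_j(s)v_j=0$. The coefficients of the $X_i$ show that $\sum\ell_j(\iota X)r_j^0$ is quadratic in $v$. Since $\operatorname{Hom}(I_0,A_0)_{-2}=0$, each $r_j^0$ is a quadratic form in $v$.

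Next compare the coefficients of $Y$ in $Yq_j(\zeta)=v_jY^2+Yr_j$. On the right we get $tv_j+r_j^0$. On the left, substituting for $YX_i$ and using $h(0)=0$, we get $q_j(s)$ plus a quadratic form in $v$. Hence $tv_j-q_j(s)$ equals a quadratic form in $v$.

Finally, if $n=5$, the coefficient of $\sigma$ in $\rho(q(\zeta))=0$ gives $\rho(v)=0$.

*Conclusion.* Give weight $11$ to $v$, weight $9$ to $t$, and weight $10$ to the other generators of $\mathfrak n$. The relations just found have the equations (6.1) as their forms of lowest weight. So the associated graded ring of $\Lambda$ is a quotient of a polynomial ring over $k[\Sigma]$. The latter is a domain of dimension $\dim\Lambda$, so the two rings coincide. Since $T^1_\Sigma=0$, the degeneration of $\Lambda$ to its associated graded ring is trivial to all orders. Thus $\Lambda$ is the completion of that ring. ∎

## 7. The singular locus

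**Theorem 7.1.** *A local Gorenstein algebra $A$ of degree at most $13$ is obstructed if and only if $A\in\mathcal O_4$ or $H(A)=(1,6,5,1)$.*

*Proof.* By Lemmas 3.5 and 3.2, the algebras with Hilbert function $(1,6,5,1)$ are the $\operatorname{Ap}(F_0+y^2)$ with $H(\operatorname{Ap}(F_0))=(1,5,5,1)$. Here $F_0$ can be taken to be a concise cubic (see [E–R]). So these algebras form an irreducible family. Its general member has excess $10$ by Propositions 5.5 and 6.2. The "if" part now follows from semicontinuity and (1.2).

For the converse, let $A$ be a counterexample of least degree. By Lemma 2.2 it is minimal, and by (1.2) its embedding dimension is at least $4$. It is not full, by Lemma 3.5 and Propositions 4.3 and 5.7. So $A=\operatorname{Ap}(F_0+y^2)$, where $A_0=\operatorname{Ap}(F_0)$ has degree at most $12$.

If $A_0$ is a complete intersection, its Jacobian determinant generates the socle of $A_0\subseteq A$. Then $A$ satisfies (J), against Lemma 2.4. Otherwise, by Proposition 3.6, either $A_0\in\mathcal O_3$ and $A\in\mathcal O_4$, or $H(A_0)=(1,5,5,1)$ and $H(A)=(1,6,5,1)$. Both contradict the choice of $A$. ∎

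*Proof of Theorem A.* Gorenstein algebras of degree at most $7$ are smoothable by (1.1). So a Gorenstein scheme of degree $d\le13$ with a local ring in $\mathcal O_4$ belongs to $O_{4,d}$. The equalities in i) and ii) thus follow from Theorem 7.1. The loci $O_{4,d}$ and $\mathcal C$ are irreducible, because each is the closure of the set of embeddings of an irreducible family of algebras. Part iii) is Proposition 6.2 together with (1.3).

The two cones have isolated singularities and dimensions $11$ and $17$. Hence $O_{4,6}$ has codimension $11$. Adding simple points, $O_{4,d}$ is an irreducible set of singular points of dimension $dN-11$ for each $d\ge6$.

Now let $d\ge13$ and $N\ge6$. Let $X$ be the union of a general scheme in $\mathcal C$ and $d-13$ simple points. At $X$ the singular locus has dimension $dN-17$, so $X\notin O_{4,d}$. For $d=13$ this completes ii).

Every Gorenstein scheme of degree $d$ has an arithmetically Gorenstein embedding in $\mathbb P^{d-2}_k$ ([C–N1], Corollary 2.3). Applying this to $X$, and using i), we obtain iv). ∎

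**Remark 7.2.** Characteristic $0$ is used in Bertini's theorem, in generic smoothness and in the Jacobian computations. So we do not cover the positive characteristics allowed in [C–N1] for $d=6$. For $d\ge14$ we prove only that the singular locus is larger than $O_{4,d}$.

By Theorem A, for $d\le13$ the Gorenstein locus is smooth in codimension $10$. This suggests the following

**Question 7.3.** Is $\mathcal Hilb^G_d(\mathbb P^N_k)$ normal for every $d\le13$?
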